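\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\w}{\omega}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\nleT}{\not\le_{\mathrm T}}
\newcommand{\ltt}{\le_{\mathrm{tt}}}
\newcommand{\lem}{\le_{\mathrm m}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\uhr}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Strong jump-traceability via cone avoidance}
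\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{computability, randomness, superlowness, traceability, $\Pi^0_1$ classes}
\subjclass[2020]{Primary: 03D32; Secondary: 03D28, 03D30}

\begin{abstract}
We give a one-page proof of the theorem of Greenberg, Hirschfeldt, and Nies that a set computable from every superlow $1$-random set is strongly jump-traceable. We show that if $A$ is not strongly jump-traceable, then each nonempty $\Pi^0_1$ class has a member $Z$ such that $Z'\ltt A'$ and $A\nleT Z$. The proof uses only compactness and basic properties of the jump. It also removes the hypothesis of jump-traceability from their theorem on general $\Pi^0_1$ classes.

In an independent final section we give a short proof of the corresponding implication for superhigh $1$-random sets.
\end{abstract}

\maketitle

\section{Background and motivation}

A set can be computationally weak because it is of little use as an oracle, or because many oracles compute it. Strong jump-traceability, introduced by Figueira, Nies, and Stephan \cite{FNS}, is a property of the first kind. Greenberg, Hirschfeldt, and Nies \cite{GHN} found that it is also a property of the second kind. Their main theorem says that a set lying below all superlow $1$-random sets is strongly jump-traceable. The converse is due to Greenberg and Nies \cite{GN} for c.e.\ sets, and to Diamondstone, Greenberg, and Turetsky \cite{DGT} in general. The area is surveyed in \cite{GT}.

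The idea in \cite{GHN} is to try to build a superlow random set that does not compute the given set $A$, and to extract a trace from the failure. Carrying this out there takes three steps. First, $A$ is shown to be jump-traceable, using van Lambalgen's theorem and the theory of $K$-trivial sets \cite{HNS,Nies05}. Next, a theorem of Cole and Simpson \cite{CS} is used to obtain well-behaved computable approximations to the $A$-partial computable functions. Finally, these approximations drive a golden run construction of unbounded depth, in which the cancellations of procedures have to be counted.

We keep the idea and dispense with all three steps. The set $A$ is obviously superlow, so it is enough to build $Z$ with $Z'\ltt A'$. We may therefore use $A'$ as an oracle, and then nothing has to be approximated or cancelled.

\section{Overview}

\subsection{Traceability, superlowness, and randomness}

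An \emph{order function} is a computable, nondecreasing, unbounded function $h\colon\w\to\w\setminus\{0\}$. An \emph{$h$-trace} for a partial function $\theta$ is a uniformly c.e.\ sequence $\seq{T_x}$ such that $|T_x|\le h(x)$ for all $x$, and $\theta(x)\in T_x$ for $x\in\dom\theta$. It suffices to meet these conditions for almost all $x$, since we can replace finitely many $T_x$ by $\{\theta(x)\}$ or $\emptyset$. A set $A$ is \emph{strongly jump-traceable} if each $A$-partial computable function has an $h$-trace for every order function $h$. It is \emph{jump-traceable} if this holds for some order function $h$.

As in \cite{GHN}, we use Nerode's description of truth-table reducibility. For a set or function $B$, we have $B\ltt C$ if $B$ is computed from $C$ by a procedure that halts on all inputs \emph{with every oracle}. A set $Z$ is \emph{superlow} if $Z'\ltt\emptyset'$, and \emph{superhigh} if $\emptyset''\ltt Z'$.

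The only fact about randomness needed for the main theorem is that some nonempty $\Pi^0_1$ class consists of $1$-random sets. The complement of a component of a universal Martin-L\"of test is such a class. For general background see \cite{Nbook}.

\subsection{The results}

Our goal is the following theorem. The set $A$ is arbitrary; in particular, it need not be c.e.

\begin{theorem}[{\cite[Theorem 2.1]{GHN}}]\label{thm:main}
Every set $A$ that is computable from all superlow $1$-random sets is strongly jump-traceable.
\end{theorem}

We derive it from a basis theorem, proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:basis}
Suppose that $A$ is not strongly jump-traceable. Then every nonempty $\Pi^0_1$ class $\PP$ has a member $Z$ such that $Z'\ltt A'$ and $A\nleT Z$.
\end{theorem}

\begin{corollary}\label{cor:classes}
If $A$ is computable from all superlow members of some nonempty $\Pi^0_1$ class $\PP$, then $A$ is strongly jump-traceable.
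\end{corollary}

\begin{proof}
By the superlow basis theorem \cite{JS}, the nonempty $\Pi^0_1$ class $\PP$ has a superlow member $Y$. Since $A\leT Y$, we have $A'\lem Y'\ltt\emptyset'$. If $A$ were not strongly jump-traceable, the set $Z$ given by Theorem~\ref{thm:basis} would be a superlow member of $\PP$ that does not compute $A$.
\end{proof}

Theorem~\ref{thm:main} is the case of Corollary~\ref{cor:classes} in which $\PP$ consists of $1$-random sets. In \cite[Theorem 2.9]{GHN}, the corollary is proved under the additional assumption that $A$ is jump-traceable.

\begin{remark}
The hypothesis of Theorem~\ref{thm:basis} cannot be weakened. A strongly jump-traceable set $A$ is computable from all superlow $1$-random sets \cite[Corollary 1.8]{DGT}. So $A$ is superlow, and every $1$-random $Z$ with $Z'\ltt A'$ computes $A$.
\end{remark}

The other golden run construction in \cite{GHN} concerns superhighness. In Section~\ref{sec:high} we replace it as well, by proving the following. The case $G=\emptyset''$ says that a set below all superhigh $1$-random sets is strongly jump-traceable.

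\begin{theorem}\label{thm:high}
Let $G\subseteq\w$. If $A$ is computable from every $1$-random set $Z$ with $G\ltt Z'$, then $A$ is strongly jump-traceable.
\end{theorem}

In \cite[Section 6]{GHN} this is shown for sets $A$ that are c.e., or are superlow and jump-traceable. The superhigh case for arbitrary $A$ is listed as unknown in the preprint of \cite{DGT}, and is stated in the introduction of \cite{GNT}. We claim no priority for the statement.

\subsection{Earlier proofs}

Nies \cite{Nies12} used Demuth tests to reprove the superlow and superhigh theorems for c.e.\ sets, following his work with Ku\v cera \cite{KN}. An argument of this kind for c.e.\ sets below all $\w$-c.e.\ random sets ends the paper \cite{GHN}. Recently Greenberg, Nies, and Turetsky \cite{GNT} extended the characterizations to SJT reducibility between $K$-trivial sets. In each of these settings jump-traceability of $A$ is available from the outset, because $A$ is c.e.\ and superlow, or is $K$-trivial. For an arbitrary set $A$, the only earlier route to it that we know passes through $K$-triviality. Our proof of Theorem~\ref{thm:main} does not need it, and involves no tests, cost functions, or computable approximations.

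Several ingredients of Section~\ref{sec:main} are borrowed. Forcing the jump and avoiding a cone with $\Pi^0_1$ classes go back to Jockusch and Soare \cite{JS}, and the bound $Z'\ltt A'$ is modelled on the relativized superlow basis theorem \cite[Exercise 1.8.41]{Nbook}. The plan of alternating the two kinds of step is from \cite{GHN}. So is the way the trace is enumerated in Claim~\ref{clm:avoid}; compare \cite[Proposition 4.2]{GHN}. What we add is the observation in Subsection~\ref{sub:discussion}, which makes the rest of their machinery unnecessary.

\section{Superlowness and cone avoidance}\label{sec:main}

In this section we prove Theorem~\ref{thm:basis}.

\subsection{Notation}

Let $\Phi_e^X$ be the $e$-th partial function computable in $X$, and let $X'=\{n:\Phi_n^X(n)\conv\}$. Any $\Sigma^0_1(A)$ question can be converted effectively into a single query to $A'$. By compactness, whether a $\Pi^0_1(A)$ class is empty is such a question, uniformly in an index for the class.

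\subsection{Discussion}\label{sub:discussion}

Suppose that $\theta$ is $A$-partial computable and has no $h$-trace. We cut $\theta$ into finite pieces $\theta_n$, and diagonalize by passing to classes of the form
\[ \{X:\Phi_e^X\text{ does not extend }\theta_n\}. \]
Such a class can be described in two ways. It is a $\Pi^0_1(A)$ class, with an index that depends only on $e$ and the \emph{domain} of $\theta_n$. This description gives $Z'\ltt A'$: we never have to find the values of $\theta$, which is why $A$ need not be jump-traceable. But since $\theta_n$ is finite, it is also, nonuniformly, a plain $\Pi^0_1$ class. If we diagonalize only finitely often, this second description yields a trace that is c.e.\ without an oracle.

\subsection{The proof of Theorem~\ref{thm:basis}}

Fix an order function $h$ and an $A$-partial computable function $\theta$ with no $h$-trace. The sets
\[ I_n=\{x: 2^n\le h(x)<2^{n+1}\} \]
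are finite and partition $\w$, and we can compute the list of elements of $I_n$ from $n$. Let $\theta_n=\theta\uhr I_n$, and define the $\Pi^0_1$ classes
\[ \DD_{e,n}=\{X:\theta_n\not\subseteq\Phi_e^X\},\qquad \NN_n=\{X:n\notin X'\}. \]

\subsubsection*{Construction}
Let $\PP_0=\PP$ and $e_0=0$. Step $n$ has two parts.
\begin{enumerate}
\item[(a)] If $\PP_n\cap\DD_{e_n,n}\ne\emptyset$, let $\QQ_n$ be this intersection and let $e_{n+1}=e_n+1$. Otherwise let $\QQ_n=\PP_n$ and $e_{n+1}=e_n$.
\item[(b)] If $\QQ_n\cap\NN_n\ne\emptyset$, let $\PP_{n+1}$ be this intersection. Otherwise let $\PP_{n+1}=\QQ_n$.
\end{enumerate}
The $\PP_n$ form a descending sequence of nonempty $\Pi^0_1$ classes. Let $Z\in\bigcap_n\PP_n$.

\subsubsection*{Verification}

\begin{claim}\label{clm:tt}
$Z'\ltt A'$.
\end{claim}

\begin{proof}
By (b), $n\in Z'$ if and only if $\QQ_n\cap\NN_n=\emptyset$. So it suffices to follow the construction with oracle $A'$, by a procedure that completes each step with every oracle.

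For any finite set $F$, whether or not it is contained in $\dom\theta$, the class
\begin{equation}\label{eq:open}
\{X:(\forall x\in F)(\exists y)\,[\theta(x)\conv=y\ \&\ \Phi_e^X(x)\conv=y]\}
\end{equation}
is $\Sigma^0_1(A)$, with an index computable from $e$ and $F$. For $F=I_n\cap\dom\theta$, its complement is $\DD_{e,n}$.

We enter step $n$ holding $e_n$ and a $\Pi^0_1(A)$ index for $\PP_n$. With $|I_n|$ queries to $A'$ we find $I_n\cap\dom\theta$, and hence a $\Pi^0_1(A)$ index for $\DD_{e_n,n}$. Two more queries settle the emptiness questions in (a) and (b), and give us $e_{n+1}$ and an index for $\PP_{n+1}$. Apart from making these $|I_n|+2$ queries, we only apply total computable operations to indices. So the step terminates whatever answers we receive.
\end{proof}

\begin{claim}\label{clm:avoid}
$A\nleT Z$.
\end{claim}

\begin{proof}
Suppose that $A\leT Z$. Then $\theta=\Phi_d^Z$ for some $d$. So $Z$ lies in no class $\DD_{d,n}$, and the counter $e_n$ never moves from $d$ to $d+1$. Hence there are $e$ and $m$ such that $e_n=e$ for all $n\ge m$. Thus the second alternative in (a) holds at all steps from $m$ on. For each $n\ge m$ it follows that:
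\begin{enumerate}
\item[(i)] $\theta_n\subseteq\Phi_e^X$ for all $X\in\PP_n$; and
\item[(ii)] $\PP_n$ is one of the classes $\PP_m^S=\PP_m\cap\bigcap_{i\in S}\NN_i$, where $S\subseteq\{0,\dots,n-1\}$.
\end{enumerate}
Fix an unrelativized $\Pi^0_1$ index for $\PP_m$. For $n\ge m$ and $x\in I_n$, enumerate $T_x$ as follows. For each $S\subseteq\{0,\dots,n-1\}$ in parallel, search for a number $y$ such that
\[ \Phi_e^X(x)\conv=y\quad\text{for all }X\in\PP_m^S, \]
and put the first one found into $T_x$. By compactness the displayed condition is $\Sigma^0_1$, so the sets $T_x$ are uniformly c.e. Each $S$ contributes at most one number, so $|T_x|\le2^n\le h(x)$.

Suppose that $x\in\dom\theta$. By (ii), take $S$ with $\PP_m^S=\PP_n$. By (i), $y=\theta(x)$ satisfies the condition for this $S$, and no other $y$ does, because $\PP_n\ne\emptyset$. So $\theta(x)\in T_x$. Only finitely many $x$ lie in $\bigcup_{n<m}I_n$, so $\theta$ has an $h$-trace, a contradiction.
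\end{proof}

This proves Theorem~\ref{thm:basis}, and with it Corollary~\ref{cor:classes} and Theorem~\ref{thm:main}.

\section{Superhighness and cone avoidance}\label{sec:high}

In this section we prove Theorem~\ref{thm:high}. We again work with the oracle $A'$. The test we use is of the kind found in \cite{KN,Nies12}, and the coding is a variant of Ku\v cera's \cite{Kucera}. This time it is not obvious that $A$ is superlow. To see that it is, we split a random set into halves, as in \cite[Proposition 2.10]{GHN}, and quote the following.

\begin{fact}\label{fact:base}
If $X\oplus Y$ is $1$-random, then $X$ and $Y$ are $1$-random, and every set computable from both is superlow.
\end{fact}

Indeed, each half is $1$-random relative to the other \cite{vL}. So a set $A$ below both is computable from a set that is $1$-random relative to $A$. Such a set $A$ is $K$-trivial \cite{HNS}, and hence superlow \cite{Nies05}.

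\subsection{Coding into both halves}

Let $\lambda$ be the fair-coin measure, and write $\lambda(\CC\mid\sigma)=2^{|\sigma|}\lambda(\CC\cap[\sigma])$. Define
\[ \delta_n=2^{-2n-1},\qquad \ell_0=0,\qquad \ell_{n+1}=\ell_n+4n+6,\qquad \varepsilon_n=2^{-\ell_n}\delta_n. \]

\begin{lemma}\label{lem:coding}
Let $B$ be superlow. Let $\VV_1,\VV_2,\dots$ be $\Sigma^0_1(B)$ classes with $\lambda\VV_n\le\varepsilon_n$, whose indices are given by a function $f\ltt B'$. For every set $G$ there is a $1$-random set $Z=X\oplus Y$ outside $\bigcup_{n\ge1}\VV_n$ such that $G\ltt X'$ and $G\ltt Y'$.
\end{lemma}

\begin{proof}
Let $\VV_0$ be a $\Sigma^0_1$ class of measure at most $1/2$ that contains all sets that are not $1$-random. Let $\CC_n$ be the complement of $\VV_0\cup\dots\cup\VV_n$. Call a string $\sigma$ of length $\ell_n$ \emph{good} if $\lambda(\CC_n\mid\sigma)\ge\delta_n$. The empty string is good.

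Let $\sigma$ be good of length $\ell_n$, and let $N=4/\delta_n=2^{2n+3}$. Then $\sigma$ has $N^2$ extensions $\tau$ of length $\ell_{n+1}$. By averaging, at least $N^2\delta_n/2=2N$ of them satisfy $\lambda(\CC_n\mid\tau)\ge\delta_n/2$. These are all good, since $\lambda(\VV_{n+1}\mid\tau)\le\delta_{n+1}=\delta_n/4$. Only $2N-1$ extensions agree with a given one on all even positions or on all odd positions. So $\sigma$ has two good extensions of length $\ell_{n+1}$ that differ both at an even position and at an odd position.

Starting from the empty string, define $\sigma_\gamma$ for $\gamma\in2^{<\w}$ by letting $(\sigma_{\gamma0},\sigma_{\gamma1})$ be the least such pair for $\sigma_\gamma$. Failure to be good is a $\Sigma^0_1(B)$ property, uniformly in an index for $\CC_n$. So the map $\gamma\mapsto\sigma_\gamma$ is truth-table reducible to $B'$, and hence to $\emptyset'$. (If an incorrect oracle reports no suitable pair, use any two extensions of the right length.)

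Let $Z=X\oplus Y=\bigcup_n\sigma_{G\uhr n}$. The classes $\CC_n$ are closed and descending, and $\CC_n$ meets $[\sigma_{G\uhr n}]$, so $Z\in\bigcap_n\CC_n$. Given $\gamma=G\uhr n$, we have $G(n)=0$ if and only if the bits of $\sigma_{\gamma0}$ in even positions form an initial segment of $X$. Thus $G\ltt X\oplus\emptyset'\lem X'$. Using odd positions, $G\ltt Y'$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:high}}

First apply Lemma~\ref{lem:coding} with $B=\emptyset$ and with $\VV_n=\emptyset$ for $n\ge1$. Both halves of the resulting set compute $A$, by the hypothesis on $A$. So $A$ is superlow by Fact~\ref{fact:base}.

Let $h$ be an order function and let $\theta$ be $A$-partial computable. For $n\ge1$, let $c_n=(n+1)/\varepsilon_n$, and this time put
\[ I_n=\{x:c_n\le h(x)<c_{n+1}\},\qquad \UU_n=\{X:(\exists e\le n)\ \theta\uhr I_n\subseteq\Phi_e^X\}. \]
Let $\VV_n=\UU_n$ if $\lambda\UU_n\le\varepsilon_n$, and let $\VV_n=\emptyset$ otherwise. Using \eqref{eq:open}, we obtain a $\Sigma^0_1(A)$ index for $\UU_n$ from $|I_n|$ queries to $A'$. One more query decides whether $\lambda\UU_n>\varepsilon_n$. So Lemma~\ref{lem:coding} applies with $B=A$, and gives a $1$-random $Z\notin\bigcup_{n\ge 1}\VV_n$ with $G\ltt Z'$.

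By hypothesis $A\leT Z$, so $\theta=\Phi_d^Z$ for some $d$. For $n>d$ we have $Z\in\UU_n\setminus\VV_n$, and therefore $\lambda\UU_n>\varepsilon_n$. For such $n$ and for $x\in I_n$, let
\[ T_x=\bigl\{y:\lambda\{X:(\exists e\le n)\ \Phi_e^X(x)\conv=y\}>\varepsilon_n\bigr\}. \]
These sets are uniformly c.e., and $\theta(x)\in T_x$ if $x\in\dom\theta$. Each $X$ is counted for at most $n+1$ values of $y$, so $|T_x|\le(n+1)/\varepsilon_n\le h(x)$. This covers almost all $x$, so $\theta$ has an $h$-trace. \qed

\end{document}
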